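\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Borel-Cantelli for intermittent maps]{An elementary proof of the
Borel-Cantelli lemma for intermittent interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a Liverani-Saussol-Vaienti map with parameter
$\alpha\in(0,1)$, and let $A_n$ be intervals whose lengths have
infinite sum. Using operator renewal theory, Gou\"ezel proved that
almost every $x$ satisfies $T^n(x)\in A_n$ for infinitely many $n$. We
give a short, self-contained proof of this theorem. It relies on the
concavity of the inverse branches of $T$, the Cauchy-Schwarz inequality
and the Lebesgue density theorem. It needs no inducing, distortion
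estimate or spectral theory, and makes no use of the invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

Given a map $T$ preserving a probability measure $\mu$, and sets $A_n$
with $\sum\mu(A_n)=\infty$, the dynamical Borel-Cantelli problem asks
whether a typical orbit lies in $A_n$ at time $n$ for infinitely many
$n$. For expanding or hyperbolic maps and sufficiently regular sets,
positive answers usually come from summable bounds on correlations, as
in the work of Philipp \cite{philipp} and of Chernov and Kleinbock
\cite{CK}. A neutral fixed point can destroy this summability.

The standard examples are the maps $T_\alpha:(0,1]\to(0,1]$ of Liverani,
Saussol and Vaienti \cite{LSV},
  \begin{equation}
  T_\alpha(x)=
  \begin{cases}
  x(1+2^\alpha x^\alpha)&\text{ if }0<x\leq 1/2,\\
  2x-1 &\text{ if }1/2<x\leq 1.
  \end{cases}
  \end{equation}
For $0<\alpha<1$, the map $T_\alpha$ has an invariant probability
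measure $\mu$ equivalent to Lebesgue measure, so that ``almost every''
may refer to either. We write $|S|$ for the Lebesgue measure of a set
$S$.

Kim \cite{kim} found intervals with $\sum\mu(A_n)=\infty$ which almost
every orbit hits only finitely often. He also obtained positive results
for intervals staying away from $0$, when they are nested or $\alpha$ is
small. Gou\"ezel then showed that divergence of the sum of the
\emph{lengths} is always sufficient.

\begin{thm}[Gou\"ezel \cite{gouezel:BC}]
\label{main_thm}
Let $0<\alpha<1$. If $A_n\subset(0,1]$ are intervals such that
$\sum|A_n|=\infty$, then the set $\{n : T_\alpha^n(x)\in A_n\}$ is
infinite for almost every $x$.
\end{thm}

The proof in \cite{gouezel:BC} applies the operator renewal theory of
\cite{sarig, gouezel:decay} to functions of bounded variation, after a
spectral study of the first return map to $(1/2,1]$. Renewal estimates
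also underlie the strong laws for intervals away from $0$ obtained by
Frolov \cite{frolov} and, for random compositions, by Wang \cite{wang}.
Other approaches cover special cases: Gupta, Nicol and Ott \cite{GNO}
treat nested intervals, and Dedecker, Merlev\`ede and Rio \cite{DMR}
treat $\alpha<1/2$ when $\mu(\limsup A_n)>0$. We are not aware of an
earlier proof of the full statement that avoids renewal theory. The
purpose of this note is to give one.

\smallskip

Here is the idea. For intervals $A,A'\subset(1/2,1]$, the key estimate
of \cite{gouezel:BC} is
  \begin{equation}
  \label{eq:sharp}
  \mu(A\cap T_\alpha^{-n}A')=c_n\,\mu(A)\mu(A')
  +O\bigl(n^{-1/\alpha}\mu(A')\bigr),\qquad c_n\to1.
  \end{equation}
The limit $1$ is what allows a second moment argument to give full
measure. We replace \eqref{eq:sharp} with the cruder inequality
  \begin{equation}
  \label{eq:crude}
  |A\cap T_\alpha^{-n}A'|\leq 2|A'|\,\bigl(|A|+2x_n\bigr),
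  \end{equation}
where $x_n$ is the length of the leftmost interval of monotonicity of
$T_\alpha^n$, a summable sequence. This inequality takes a few lines to
prove from the concavity of the inverse branches. Because of the factor
$2$, the second moment argument now gives only a set of positive
measure. However, it gives the same positive proportion of every
interval of monotonicity of every iterate, and the Lebesgue density
theorem finishes the proof.

The individual devices are classical. Nonincreasing densities were used
for piecewise convex maps by Lasota and Yorke \cite{LY}, and in the
presence of a neutral fixed point in \cite{inoue, LSV}. Lemma
\ref{lem:densities} below is a variant of the upper and lower bounds on
densities found in those papers. Approximating intervals by cylinders is
usual for uniformly expanding maps (compare \cite{philipp}). Combining a
local second moment bound with the density theorem is a standard method
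in metric number theory (see \cite{BV}). The reduction to targets in
$(1/2,1]$ is taken from \cite{gouezel:BC}. Our contribution is to
observe that \eqref{eq:crude} holds and that, with these devices, it
suffices for all $\alpha<1$. We do not recover \eqref{eq:sharp} or the
strong laws.

\begin{rem}
The proof works for any left branch which is a convex $C^1$
diffeomorphism from $[0,1/2]$ onto $[0,1]$ fixing $0$, provided that
$\sum x_n<\infty$. One only has to replace the constant $3$ below by the
maximum of its derivative. This covers convex branches equal to
$x+x^2(\log x)^2$ near $0$, for which $x_n\sim 1/(n(\log n)^2)$. For
such a fixed point, \cite{gouezel:BC} appeals to further renewal
theorems.
\end{rem}

\section{Abstract tools}

We use the Lebesgue density theorem in the following form: if
$F\subset(0,1]$ is measurable, then for almost every $x\in F$ the ratio
$|F\cap I|/|I|$ tends to $1$ as $I$ runs over intervals containing $x$
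with $0<|I|\to0$.

The only other tool is a version of the second moment lemma of
Chung-Erd\H{o}s and Kochen-Stone \cite{CE, KS}. We include its proof.

\begin{lem}
\label{lem:moment}
Let $B_n$ be events in a probability space $(X,\nu)$. Let $a_n$ and
$\epsilon_n$ be nonnegative numbers with $\sum a_n=\infty$ and
$\sigma=\sum_{n\geq0}\epsilon_n<\infty$. Suppose that there are $c,C>0$
and $n_0$ such that, for all $j\geq i\geq n_0$,
  \begin{equation}
  \nu(B_j)\geq c\,a_j
  \qquad\text{and}\qquad
  \nu(B_i\cap B_j)\leq C a_j(a_i+\epsilon_{j-i}).
  \end{equation}
Then $\nu(\limsup B_n)\geq c^2/C$.
\end{lem}

\begin{proof}
For $N\geq m\geq n_0$, put $Z=\sum_{n=m}^N 1_{B_n}$ and
$E=\sum_{n=m}^N a_n$. The hypotheses give $\int Z\dd\nu\geq cE$ and
$\int Z^2\dd\nu\leq C(E^2+2\sigma E)$. By the Cauchy-Schwarz inequality,
  \[
  c^2E^2\leq \nu(Z>0)\int Z^2\dd\nu
  \leq \nu\Bigl(\bigcup_{n\geq m}B_n\Bigr)\,C(E^2+2\sigma E).
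  \]
As $N\to\infty$ we have $E\to\infty$, so
$\nu(\bigcup_{n\geq m}B_n)\geq c^2/C$. Now let $m\to\infty$.
\end{proof}

\section{Proof of the main theorem}

Fix $\alpha\in(0,1)$, and set $T=T_\alpha$ and $Y=(1/2,1]$. The inverse
branches of $T$, extended continuously to $[0,1]$, are a map
$u:[0,1]\to[0,1/2]$ and the map $v(x)=(x+1)/2$. On $[0,1/2]$, the
derivative $T'(x)=1+(1+\alpha)(2x)^\alpha$ is increasing and lies in
$[1,3]$. Hence $u$ is increasing and concave, with $u'\geq1/3$. Since
$u(0)=0$ and $u(1)=1/2$, concavity gives $u(t)\geq t/2$.

The inverse branches $\psi$ of $T^k$ are the compositions of $k$ maps
taken from $\{u,v\}$. They are increasing and concave, because $u$ and
$v$ are. We call the intervals $\psi((0,1])$ the \emph{cylinders of
order $k$}; for each $k\geq0$ they partition $(0,1]$. The leftmost one
is $(0,x_k]$, where $x_k=u^k(1)$ is a decreasing sequence.

\begin{lem}
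\label{lem:cylinders}
Every cylinder of order $k$ has length at most $x_k$, and
$\sum x_k<\infty$.
\end{lem}

\begin{proof}
For any interval $J\subset[0,1]$, we have $|u(J)|\leq u(|J|)$ by
concavity, and $|v(J)|=|J|/2\leq u(|J|)$. The first claim follows by
induction on $k$. Next, $T(x_{k+1})=x_k$ and $2x_{k+1}\geq x_k$, so
$x_k-x_{k+1}=x_{k+1}(2x_{k+1})^\alpha\geq x_{k+1}x_k^\alpha$. Therefore
  \[
  \sum_{k\geq0}x_{k+1}\leq\sum_{k\geq0}\frac{x_k-x_{k+1}}{x_k^\alpha}
  \leq\int_0^1\frac{\dd t}{t^\alpha}<\infty. \qedhere
  \]
\end{proof}

For a cylinder $I$, let $\nu_n^I$ be the law of $T^n(x)$ when $x$ is
uniformly distributed in $I$, that is,
$\nu_n^I(S)=|I\cap T^{-n}S|/|I|$ for measurable $S\subset(0,1]$.

\begin{lem}
\label{lem:densities}
There is a constant $c>0$, depending only on $\alpha$, such that the
following holds for every $k\geq0$ and every cylinder $I$ of order $k$.
\begin{itemize}
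\item[(a)] $\nu_n^I(S)\leq2|S|$ for all $n\geq k$ and all measurable
$S\subset Y$.
\item[(b)] There is $n_0=n_0(I)$ such that $\nu_n^I(S)\geq c|S|$ for all
$n\geq n_0$ and all measurable $S\subset(0,1]$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\nu_n=\nu_n^I$, and let $n\geq k$. Then $I$ is a disjoint union
of cylinders $\psi((0,1])$ of order $n$, and $\nu_n$ has density
$f_n=|I|^{-1}\sum\psi'$, the sum being over the corresponding branches.
By concavity, $f_n$ is nonincreasing. Thus
$xf_n(x)\leq\int_0^xf_n\leq1$, which proves (a).

For (b), we first check that the mass does not accumulate near $0$. The
set $T^{-1}(0,x_j]$ is the union of $(0,x_{j+1}]$ and of a subinterval
of $Y$ of length $x_j/2$. So (a) gives
  \[
  \nu_{n+1}(0,x_j]\leq\nu_n(0,x_{j+1}]+x_j.
  \]
Fix $r$, independent of $I$, such that $\sum_{j\geq r}x_j\leq1/4$.
Iterating the last inequality, we get
  \[
  \nu_{k+m}(0,x_r]\leq\nu_k(0,x_{r+m}]+1/4\qquad(m\geq0).
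  \]
The first term on the right tends to $0$ as $m\to\infty$. Hence
$\int_{x_r}^1f_n\geq1/2$ for all large $n$. Since $f_n$ is
nonincreasing, this forces $f_n\geq1/2$ on $(0,x_r]$. For any measurable
$S\subset(0,1]$, the set $u^r(S)$ is contained in $(0,x_r]\cap T^{-r}S$,
so for these $n$
  \[
  \nu_{n+r}(S)\geq\nu_n(u^r(S))\geq\tfrac12|u^r(S)|
  \geq\tfrac12\,3^{-r}|S|.
  \]
This is (b), with $c=3^{-r}/2$.
\end{proof}

\begin{cor}
\label{cor:pairs}
Inequality \eqref{eq:crude} holds for all intervals $A,A'\subset Y$ and
all $n\geq0$.
\end{cor}

\begin{proof}
Among the cylinders $J$ of order $n$ which meet $A$, all but at most two
are contained in $A$. By Lemma \ref{lem:cylinders}, their total length
is at most $|A|+2x_n$. Each of them satisfies
$|J\cap T^{-n}A'|\leq2|A'|\,|J|$ by Lemma \ref{lem:densities}(a). Sum
over $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The intervals $v(A_{n+1})$ lie in $Y$, their lengths $|A_{n+1}|/2$ have
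infinite sum, and $T^n(x)\in v(A_{n+1})$ implies
$T^{n+1}(x)\in A_{n+1}$. We may therefore assume that $A_n\subset Y$ for
all $n$. Put $B_n=T^{-n}A_n$ and $G=\limsup B_n$.

Let $I$ be any cylinder, and let $\nu$ be normalized Lebesgue measure on
$I$. For $j\geq i$ with $i$ large enough, Lemma \ref{lem:densities}(b)
gives $\nu(B_j)=\nu_j^I(A_j)\geq c|A_j|$, while Lemma
\ref{lem:densities}(a) and Corollary \ref{cor:pairs} give
  \begin{align*}
  \nu(B_i\cap B_j)=\nu_i^I\bigl(A_i\cap T^{-(j-i)}A_j\bigr)
  &\leq2\,\bigl|A_i\cap T^{-(j-i)}A_j\bigr|\\
  &\leq4|A_j|\,\bigl(|A_i|+2x_{j-i}\bigr).
  \end{align*}
Lemma \ref{lem:moment}, with $a_n=|A_n|$, $\epsilon_n=2x_n$ and $C=4$,
shows that
  \[
  |G\cap I|\geq\frac{c^2}{4}\,|I|\qquad\text{for every cylinder }I.
  \]
By Lemma \ref{lem:cylinders}, every point of $(0,1]$ belongs to
arbitrarily short cylinders. The complement of $G$ thus has no density
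point, and so has measure zero.
\end{proof}

\end{document}
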